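\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\pt{\partial_t}
\def\H{{\mathcal H}}
\def\M{{\mathcal M}}
\def\X{{\mathcal X}}
\def\A{{\mathcal A}}
\def\Q{{\mathcal Q}}
\def\G{{\mathcal G}}
\def\T{{\mathcal T}}
\def\V{{\mathcal V}}
\def\RR{{\mathcal R}}
\def\EE{{\mathsf E}}
\def\R{\mathbb{R}}
\def\HH{{\rm H}}
\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\l{\langle}
\def\r{\rangle}
\def\ls{\lesssim}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}
\def\dive{\operatorname{div}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[The threshold for averaging in viscoelasticity]
{The threshold for averaging in viscoelasticity\\
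with singularly oscillating external forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $p\in(1,5)$ and $\rho\in[0,1]$, we study the equation
$$
\partial_{tt}u-\kappa(0)\Delta u-\int_0^\infty\kappa'(s)\Delta u(t-s)\d s+f(u)
=g_0(t)+\eps^{-\rho}g_1(t/\eps)
$$
in a bounded three-dimensional domain, where $f(u)\sim|u|^{p-1}u$ and the memory is the only damping.
The Dirichlet condition is shown to force a solution of large energy $E$ to dissipate at a rate of at least
$E^{(p+3)/(2p+2)}$. This yields absorbing sets and uniform attractors $\A^\eps$ in the whole subquintic range.
If $\rho(p-1)<2$, the attractors are bounded uniformly in $\eps$, and for $\rho<1$ they converge to the
attractor of the averaged equation. The threshold is exact for systems: for the complex Klein--Gordon nonlinearity
in a ball and $\rho(p-1)>2$, a smooth periodic $g_1$ of zero mean and arbitrarily small size
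makes $\A^\eps$ blow up as $\eps\to0$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\Omega\subset\R^3$ be a smooth bounded domain, and fix $p\in(1,5)$ and $\rho\in[0,1]$.
The subject of this paper is the equation of viscoelasticity
\begin{equation}
\label{BASE}
\partial_{tt}u-\kappa(0)\Delta u-\int_0^\infty\kappa'(s)\Delta u(t-s)\d s+f(u)=g^\eps(t),
\qquad u_{|\partial\Omega}=0,
\end{equation}
for a displacement $u:\Omega\times\R\to\R^N$, $N\geq1$, which is prescribed up to an initial time $\tau$.
The kernel $\kappa$ is convex and decreases to $1$, the nonlinearity is $|u|^{p-1}u$ up to lower order terms, and
$$
g^\eps(t)=g_0(t)+\eps^{-\rho}g_1(t/\eps)\quad\text{for }\eps\in(0,1],\qquad g^0(t)=g_0(t).
$$
With $\mu=-\kappa'$ and Dafermos' history variable $\eta^t(s)=u(t)-u(t-s)$ (see \cite{DAF}), the equation becomes
\begin{equation}
\label{SYS}
\begin{cases}
\displaystyle\partial_{tt}u-\Delta u-\int_0^\infty\mu(s)\Delta\eta(s)\d s+f(u)=g^\eps(t),\\
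\pt\eta=-\partial_s\eta+\pt u.
\end{cases}
\end{equation}

Two questions arise. Can the memory alone absorb the energy supplied by a time-dependent force?
If so, do the uniform attractors $\A^\eps$ stay bounded, and approach $\A^0$, when the force becomes
large and fast? Chepyzhov, Conti and Pata \cite{CCP} addressed both for $p<3$ and $\rho<1$.
We answer them for all $p<5$, and the second answer turns out to depend on the product $\rho(p-1)$.

\begin{itemize}
\item[(I)] For every translation bounded force $g$, the energy eventually satisfies
$$E\leq C\big(1+\|g\|_{\rm tb}^{p+1}\big)$$
(Theorem \ref{ThDis}). The exponent $p+1$ is optimal for systems.
\smallskip
\item[(II)] If $\rho(p-1)<2$ and $g_1$ has bounded primitives, then
$$\sup_{\eps\in[0,1]}\|\A^\eps\|_\H<\infty,\qquad\text{and}\qquad
\lim_{\eps\to0}\dist_\H(\A^\eps,\A^0)=0\quad\text{if }\rho<1$$
(Theorems \ref{ThBdd} and \ref{ThCon}). Here $\H$ is the energy space.
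\smallskip
\item[(III)] If $\rho(p-1)>2$, averaging fails. For $N=2$ and $\Omega$ a ball, there are arbitrarily small,
smooth, time-harmonic $g_1$ such that
$$\|\A^\eps\|_\H\geq c\,\eps^{-\frac{p+1}{p-1}}$$
for all small $\eps$ (Theorem \ref{ThFail}).
\end{itemize}
On the curve $\rho(p-1)=2$, statement (II) holds for small $g_1$, and (III) for suitable large $g_1$.
In particular, the condition $\rho<1$ no longer guarantees averaging once $p>3$.

\smallskip
The mechanism is the following. A solution of large amplitude $a$ has energy $E\sim a^{p+1}$ and oscillates
with frequency $\lambda\sim a^{(p-1)/2}$. The force can supply energy at the rate $\|g\|a^{(p+1)/2}$.
The memory acts on $\nabla u$ only, and the Sobolev inequality guarantees a dissipation of just $a^2$.
This wins only for $p<3$. However, the frequency depends on the amplitude, and the amplitude vanishes on
$\partial\Omega$. Neighbouring points must therefore fall out of phase. The cheapest way of doing so is a layer
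of width $1/\lambda$, which dissipates
\begin{equation}
\label{theta}
a^2\lambda\sim E^\theta,\qquad \theta=\frac{p+3}{2(p+1)}>\frac12.
\end{equation}
Our main tool, Proposition \ref{KEY}, states that no solution dissipates less. The force can then sustain only
amplitudes $a\ls\eps^{-\rho}$, whereas resonance with the frequency $1/\eps$ requires $a\sim\eps^{-2/(p-1)}$.
The comparison of these two numbers is the threshold.

\smallskip
For constant forces, attractors of \eqref{BASE} go back to \cite{GMP}, and the cubic case is treated in \cite{CP}
through the gradient structure. For time-dependent forces, \cite{CCP} relies on Gronwall lemmas with a parameter
\cite{GPZ,Pgr}, which stop at $p<3$. Averaging of attractors is presented in \cite{CV}, and singular oscillations
in the wave equation with friction are studied in \cite{CPV}. Supercubic wave equations with friction are treated in
\cite{BK,KSZ,SZ} by means of Strichartz estimates. There the damping controls the kinetic energy, and absorbing sets
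come from the standard energy argument. We know of no earlier absorbing set for \eqref{BASE} with $p>3$ and general
time-dependent forces, nor of an earlier example of type (III).

Several ideas are borrowed from other fields. The surface energy \eqref{theta} is of Modica--Mortola type \cite{MOD}.
The identity behind Lemma \ref{Large} is a renormalized form of Whitham's conservation of waves \cite{WHI},
and is akin to the Jacobian estimates of \cite{JS}. We exploit it as in the pressure estimates for compressible fluids
\cite{LIO}. Slow dissipation at high energy is known for oscillator chains \cite{HM}, and (III) is a
continuum version of the foldover effect of nonlinear resonance (see e.g.\ \cite{PBS}).

\begin{remark}
The following are not covered: the exponent $p=5$, kernels $\mu$ unbounded at the origin, and the optimality
of the threshold for $N=1$. For $p<3$, the class of nonlinearities and kernels in \cite{CCP} is wider than ours.
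For $p\geq3$, we ask the initial history to take values in $L^{12}$. A general history acts as a force in
$H^{-1}$, for which well-posedness is a separate problem (cf.\ \cite{LMZZ}).
\end{remark}

\begin{remark}
No estimate from \cite{CCP} is used here. The recursion in that paper needs the bound of
\cite[Lemma 5.4]{CCP} to be affine in the size $M$ of the source. For $\beta>1$, this does not follow from the inequalities
$\Lambda'+\nu\Lambda\leq c\nu^2\Lambda^\beta+M/\nu$, which are satisfied for all $\nu>0$ by the constant
$\Lambda=(c^2M)^{1/(3-2\beta)}$. For our class of $f$ and $\mu$, statement (II) thus also gives an independent
proof in the subcubic case.
\end{remark}

\subsection*{Plan of the paper}
Notation and hypotheses are collected in \S\ref{SNot} and \S\ref{SGen}, and the processes are constructed in \S\ref{SDyn}.
In \S\ref{SDis} we derive (I) from the boundary layer inequality, whose proof occupies \S\ref{SKey}.
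The attractors are obtained in \S\ref{SUni}. Statement (II) is proved in \S\ref{SBdd} and \S\ref{SCon}, and (III) in \S\ref{SFail}.

\section{Notation}
\label{SNot}

\subsection*{General agreement}
We write $X\ls Y$ for $X\leq CY$. Unless otherwise stated, the constants $c,C>0$ and the increasing
functions $\Q$ depend only on $\Omega$, $N$, $f$ and $\mu$.

\smallskip
Let $\HH=L^2(\Omega;\R^N)$, with product $\l\cdot,\cdot\r$ and norm $\|\cdot\|$, and let
$\HH^1=H^1_0(\Omega;\R^N)$, with $\|u\|_1=\|\nabla u\|$. We set
$$\M=L^2_\mu(\R^+;\HH^1),\qquad \H=\HH^1\times\HH\times\M,\qquad
p_*=\begin{cases}6&\text{if }p<3,\\12&\text{if }p\geq3.\end{cases}$$
The phase space $\X$ consists of the vectors $U=(u,v,\eta)\in\H$ for which
$$\Pi(U)=\int_0^\infty\mu(s)\|u-\eta(s)\|_{L^{p_*}}\d s<\infty,$$
and is normed by $\|U\|_\H+\Pi(U)$. It is dense in $\H$, and equals $\H$ if $p<3$.
The Hausdorff semidistance in $\H$ is denoted by $\dist_\H$, and $\theta$ is always the exponent in \eqref{theta}.

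\section{General Assumptions}
\label{SGen}

\subsection{Assumptions on the nonlinearity}
We take $f=\nabla F$, where
$$F(u)=\frac{|u|^{p+1}}{p+1}+F_1(u),\qquad F_1\in C^2(\R^N),\qquad |D^2F_1(u)|\ls1+|u|^{\frac{p-1}2},$$
and we write $f=f_0+f_1$ with $f_0(u)=|u|^{p-1}u$. Since $3(p-1)<p_*$, there is $p_0<6$ such that
\begin{equation}
\label{lip}
\|f(u)-f(v)\|\ls\big(1+\|u\|_{L^{p_*}}^{p-1}+\|v\|_{L^{p_*}}^{p-1}\big)\|u-v\|_{L^{p_0}}.
\end{equation}
The energy of $U=(u,v,\eta)$ is
$$E=\frac12\|U\|_\H^2+\int_\Omega F(u)\d x+C.$$
The constant is chosen so that $E\geq1$ and $E$ is comparable to $1+\|U\|_\H^2+\|u\|_{L^{p+1}}^{p+1}$.

\subsection{Assumptions on the external force}
Both $g_0$ and $g_1$ are translation compact in $L^2_{\rm loc}(\R;\HH)$, that is, their time translates form
precompact sets. We put $M_\imath=\|g_\imath\|_{\rm tb}$, where $\|g\|_{\rm tb}^2=\sup_t\int_t^{t+1}\|g\|^2$. Then
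\begin{equation}
\label{gsize}
\|g^\eps\|_{\rm tb}\leq M_0+2M_1\eps^{-\rho}.
\end{equation}
In \S\ref{SBdd} and \S\ref{SCon} we also require that $G_1(t,\tau)=\int_\tau^tg_1$ satisfy, for some $\ell\geq0$,
\begin{equation}
\label{prim}
\sup_{t\geq\tau}\Big\{\|G_1(t,\tau)\|^2+\int_t^{t+1}\|G_1(s,\tau)\|_1^2\d s\Big\}\leq\ell^2.
\end{equation}
This is the weakest of the conditions used in \cite[\S8]{CCP}. If $I=[t_0,t_1]$ has length at most one, the function
$G(t)=\eps^{1-\rho}G_1(t/\eps,\tau/\eps)$, with any $\tau\leq t_0$, fulfills
\begin{equation}
\label{Gsmall}
g^\eps=g_0+\pt G,\qquad \|G\|_{L^\infty(I;\HH)}+\|G\|_{L^2(I;\HH^1)}\ls\ell\eps^{1-\rho}.
\end{equation}

\subsection{Assumptions on the memory kernel}
The function $\mu\geq0$ is absolutely continuous on $[0,\infty)$, with $0<\mu(0)<\infty$ and
$\mu'+\delta\mu\leq0$ for some $\delta>0$. Its mass is denoted by $\kappa_0$.

\section{The Dynamical Processes}
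\label{SDyn}

\noindent
Let $\mathbb A$ be the operator on $\H$ associated with the linear part of \eqref{SYS}.
It generates an exponentially stable contraction semigroup \cite{LZ,PAT}. For $h\in L^1_{\rm loc}(\R;\HH)$,
the mild solution $U=(u,\pt u,\eta)$ of $\pt U=\mathbb AU+(0,h,0)$ with $U(\tau)=U_\tau$ satisfies
$$\frac12\frac{\d}{\d t}\|U\|_\H^2+\frac\delta2\|\eta\|_\M^2\leq\l h,\pt u\r.$$
Moreover $\eta^t(s)=u(t)-u(t-s)$, if we agree that $u(\tau-s)=u_\tau-\eta_\tau(s)$.

A \emph{solution} of \eqref{SYS} with force $g$ is a mild solution with $h=g-f(u)$ such that
$u\in L^4_{\rm loc}([\tau,\infty);L^{p_*})$. By \eqref{lip}, $f(u)\in L^1_{\rm loc}([\tau,\infty);\HH)$, and so
\begin{equation}
\label{energy}
E(t_1)+\frac\delta2\int_{t_0}^{t_1}\|\eta^t\|_\M^2\d t\leq E(t_0)+\int_{t_0}^{t_1}\l g,\pt u\r\d t.
\end{equation}
For an interval $I$ of length at most one, set
$$[g]_I=\inf\big\{\|h\|_{L^1(I;\HH)}+\|G\|_{L^\infty(I;\HH)}+\|G\|_{L^1(I;\HH^1)}:\ g=h+\pt G\big\}.$$

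\begin{proposition}
\label{WP}
For $g\in L^1_{\rm loc}(\R;\HH)$ and $U_\tau\in\X$ there is a unique global solution. If $\|U\|_\H\leq R$ on $[\tau,t]$
and $[g]_I\leq R$ for all $I\subset[\tau,t]$ of length at most one, then
\begin{equation}
\label{str}
\Pi(U(t))+\|u\|_{L^4(\max\{\tau,t-1\},t;L^{p_*})}\leq\Q(R)+C\e^{-c(t-\tau)}\Pi(U_\tau).
\end{equation}
\end{proposition}

\begin{proof}
We begin with the linear problem with source $h+\pt G$. The function $z=u+\int_0^\infty\mu(s)\eta(s)\d s$ satisfies
\begin{equation}
\label{volt}
(1+\kappa_0)u(t)=z(t)+\int_0^\infty\mu(s)u(t-s)\d s.
\end{equation}
Setting $v=\pt u-G$ and $\zeta=\int_0^\infty\mu'(s)\eta(s)\d s$, we get
$$\pt z=(1+\kappa_0)(v+G)+\zeta,\qquad \pt v=\Delta z+h.$$
Since $\int_s^\infty|\mu'|=\mu(s)$, Fubini's theorem gives $\|\zeta\|_{L^1(I;\HH^1)}\ls\sup_I\|U\|_\H$.
By \cite[Theorem 1.1]{BSS}, the norm in $L^4(I;L^{12})$ of a free Dirichlet wave in $\Omega$ is bounded by its energy norm.
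The Duhamel formula then yields
\begin{equation}
\label{zstr}
\|z\|_{L^4(I;L^{p_*})}\ls\sup_I\|U\|_\H+[h+\pt G]_I.
\end{equation}
Solving \eqref{volt} by a Neumann series, we obtain the same bound for $u$, with the additional term
$\Pi(U(\min I))$. By \eqref{lip} and $p-1<4$, the usual iteration maps a ball of
$L^\infty(I;\HH^1)\cap L^4(I;L^{p_*})$ into itself for short $I$, and is a contraction in $L^\infty(I;\HH^1)$.
This gives local existence, for a time controlled by the $\X$-norm of the datum. Uniqueness follows from \eqref{lip}
and the Gronwall lemma.

To prove \eqref{str}, put $n(s)=\|u(s)\|_{L^{p_*}}$, so that $\|f(u)\|\leq\Q(R)(1+n^{p-1})$. Split $I$ into at most
$1+\|f(u)\|_{L^1(I;\HH)}$ intervals on which this norm is at most one. Applying \eqref{zstr} on each of them,
$$\int_I\|z\|_{L^{p_*}}^4\leq\Q(R)\Big(1+\int_In^{p-1}\Big).$$
Choose $\nu\in(0,\delta)$ with $\int_0^\infty\mu(s)\e^{\nu s}\d s\leq\kappa_0+\frac12$, and let
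$Y^4=\int_\tau^t\e^{-4\nu(t-s)}n(s)^4\d s$. From \eqref{volt}, Young's convolution inequality and
$\mu(s+s')\leq\e^{-\delta s}\mu(s')$, we find
$$(1+\kappa_0)Y\leq\Q(R)\big(1+Y^{\frac{p-1}4}\big)+\big(\kappa_0+\tfrac12\big)Y+C\e^{-\nu(t-\tau)}\Pi(U_\tau).$$
As $p<5$, this bounds $Y$. Since $\Pi(U(t))\ls Y+\e^{-\delta(t-\tau)}\Pi(U_\tau)$, we obtain \eqref{str}.
Global existence follows from \eqref{energy} and \eqref{str}.
\end{proof}

The process on $\X$ generated by the force $g^\eps$ is denoted by $S_\eps(t,\tau)$.

\section{Dissipativity}
\label{SDis}

\subsection{Uniform absorbing sets}

\begin{theorem}
\label{ThDis}
Let $M=\|g\|_{\rm tb}<\infty$. Every solution satisfies $E(t)\ls1+E(\tau)+M^{p+1}$ for $t\geq\tau$, and
$$E(t)\ls1+M^{p+1},\qquad\forall t\geq\tau+CE(\tau)^{1-\theta}.$$
\end{theorem}

In view of \eqref{str}, each $S_\eps(t,\tau)$ then has a bounded absorbing set in $\X$, uniformly in $\tau$.

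\subsection{The boundary layer inequality}
The theorem rests on the next result, in which the memory does not appear.

\begin{proposition}
\label{KEY}
Let $I$ be a bounded interval and $0\leq\chi\in C_c^\infty(I)$ with $\int\chi=1$. Let $u\in L^\infty(I;\HH^1)$, with
$\pt u\in L^\infty(I;\HH)$, be a weak solution of
\begin{equation}
\label{weak}
\partial_{tt}u+f(u)=\dive\sigma+\pt G,\qquad\sigma,G\in L^2(I\times\Omega).
\end{equation}
Call $y\in\HH^1$ the time average of $u$ over $I$, and set
\begin{align*}
\mathcal E(t)&=\|\pt u\|^2+\|u\|_1^2+\|u\|_{L^{p+1}}^{p+1},\\
D&=\int_I\big(\|u-y\|_1^2+\|\sigma-\nabla y\|^2+\|G\|^2\big)\d t.
\end{align*}
If $E\geq1$ is a constant such that $\mathcal E\leq E$ on $I$, then for every $\nu\in(0,1)$
$$\int_I\chi\,\mathcal E\,\d t\leq\nu E+C_\nu\big(1+E^{1-\theta}D\big).$$
The constant $C_\nu$ depends only on $\nu$, $I$, $\chi$, $\Omega$, $N$ and $f$.
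\end{proposition}

It is essential that $D$ does not contain $\|y\|_1$, because the memory does not damp static deformations.
From now on $T\in(0,1]$ is fixed with $\mu(T)>0$.

\begin{lemma}
\label{drop}
There are $c_*,C_*>0$ with the following property. Consider a solution on $I=[t_0,t_0+T]$ with $E_0=E(t_0)\geq C_*$ and
\begin{equation}
\label{work}
\sup_{t\in I}\bigg\{\Big|\int_{t_0}^t\l g,\pt u\r\Big|+\Big\|\int_{t_0}^tg\Big\|^2\bigg\}\leq c_*E_0^\theta.
\end{equation}
Then $E(t_0+T)\leq E_0-c_*E_0^\theta$.
\end{lemma}

\begin{proof}
Suppose not. For $c_*\leq\frac16$, inequality \eqref{energy} gives $E_0/2\leq E(t)\leq2E_0$ on $I$ and
$\int_I\|\eta\|_\M^2\ls c_*E_0^\theta$. Equation \eqref{weak} holds with
$$\sigma=\nabla u+\int_0^\infty\mu(s)\nabla\eta(s)\d s,\qquad G=\int_{t_0}^tg.$$
Moreover,
$$\int_I\|u-y\|_1^2=\frac1T\int_I\int_0^{t-t_0}\|\eta^t(s)\|_1^2\d s\,\d t\leq\frac1{T\mu(T)}\int_I\|\eta\|_\M^2.$$
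Hence $D\ls c_*E_0^\theta$, and Proposition \ref{KEY} yields
$$E_0\ls\int_I\chi(t)E(t)\d t\ls\nu E_0+C_\nu(1+c_*E_0)+E_0^\theta.$$
This is impossible if we choose first $\nu$ small, then $c_*$ small and $C_*$ large.
\end{proof}

\subsection{Proof of Theorem \ref{ThDis}}
On an interval $I$ as above, \eqref{energy} gives $\sup_IE\ls E_0+M^2$. So the left-hand side of \eqref{work} is at most
$CM\sqrt{E_0}+CM^2$. Since $\theta-\frac12=\frac1{p+1}$, Lemma \ref{drop} applies whenever $E_0\geq C(1+M^{p+1})$.
In that case $E^{1-\theta}$ decreases over $I$ by at least $c_*(1-\theta)$. Otherwise $E\ls1+M^{p+1}$ on $I$.
Iterating over consecutive intervals proves both claims. \qed

\section{Proof of the Boundary Layer Inequality}
\label{SKey}

\noindent
We compare $u(\cdot,x)$, on short time windows, with solutions of the oscillator equation
\begin{equation}
\label{ODE}
V''+f_0(V)=0.
\end{equation}
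Lemmas \ref{Static}--\ref{Jump} bound the deviation from \eqref{ODE} in terms of $D$. Lemma \ref{Large} turns this into a bound on the
set where $u$ is large. In this section, constants may depend on $I$, $\chi$ and on the small thresholds already fixed.
They never depend on $u$, $E$, $D$ or the level $a$ introduced below.

\subsection{Functions on a window}
Let $J=(-1,1)$. We write $|w|_{J'}$ for the norm of $L^2(J';\R^N)$, and integrals without a domain are over $J$. Put
$$\varpi(s)=1-s^2,\qquad k=\varpi^4\Big/\int\varpi^4,\qquad|w|_*^2=|w|_J^2+|\varpi w'|_J^2.$$
To $w\in L^2(J;\R^N)$ we associate
$$q=\int kw,\quad X=w-q,\quad m=|X|_J,\quad M=|w|_J,\quad\xi=\Big(\int k'w,\int k''w\Big).$$
We use $(q,X)$ as coordinates. Note that $\xi$ depends only on $X$, and $|\xi|\ls m\ls M$.

\begin{lemma}
\label{oneD}
Every $W\in H^1(J)$ satisfies
\begin{align}
\label{GN1}
\int\varpi^2|W|^{p+1}+|W|_J\int\varpi^{3/2}|W|^p&\ls|W|_J^{p-1}|W|_*^2,\\
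\label{GN2}
\int k|W|^{p+1}&\ls|W|_J^{p-1}\Big(|W|_J^2+\int k|W'|^2\Big).
\end{align}
Besides, there is a bounded linear operator $\G$ on $L^2(J)$, mapping $H^1(J)$ into $H_0^1(J)$, such that
$$\int\G W=0,\qquad|\G W|\ls\varpi^{3/2}|W|_J+\varpi^2|W|,\qquad|(\G W)'|_J\ls|W|_*,$$
and
\begin{equation}
\label{coer}
-\int W'\cdot(\G W)'\geq\frac18|W|_*^2\qquad\text{if }q(W)=0\text{ and }\xi(W)=0.
\end{equation}
\end{lemma}

\begin{proof}
Integrating the derivative of $\varpi|W|^2$, we get $\sup\varpi|W|^2\ls|W|_J|W|_*$. Hence, for $2\leq n\leq6$,
$$\int\varpi^{\frac{n-2}2}|W|^n\ls\big(|W|_J|W|_*\big)^{\frac{n-2}2}|W|_J^2.$$
The choices $n=p+1$ and $n=p$ give \eqref{GN1}; for $p<2$ the second term is handled by H\"older's inequality.
The same argument with $\varpi^2$ in place of $\varpi$ gives \eqref{GN2}.

The function $W-k\int W+k'\int sW$ is orthogonal to $1$ and $s$. It is therefore the second derivative of some
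$\phi\in H_0^2(J)$, and $|\phi|\ls\varpi^{3/2}|W|_J$. Set $\G_1W=\phi-\frac18\varpi^2W$ and $\G W=\G_1W-k\int\G_1W$.
Under the conditions in \eqref{coer}, integration by parts gives
$$-\int W'\cdot(\G W)'=|W|_J^2+\frac18|\varpi W'|_J^2-\frac1{16}\int(\varpi^2)''|W|^2,$$
and $(\varpi^2)''\leq8$.
\end{proof}

\begin{lemma}
\label{chart}
Let $\beta_0>0$ be small. Every $\xi$ near $0\in\R^{2N}$ equals $\xi(V)$ for exactly one solution $V=V[\xi]$ of \eqref{ODE} with
$\sup_J|V|<\beta_0$. The Cauchy data $Z=(V(0),V'(0))$ depend continuously on $\xi$, and are of class $C^1$ for $\xi\neq0$.
For all $z\in\R^N$,
\begin{equation}
\label{affine}
\sup_J|V|\ls|V|_{(-1,0)},\qquad\Big(\sup_J|V|+|z|\Big)^{p-1}\ls\int k\int_0^1|V+\varsigma z|^{p-1}\d\varsigma,
\end{equation}
with constants independent of $\beta_0$.
\end{lemma}

\begin{proof}
Let $w$ be the difference of two distinct such solutions, or a solution of the equation linearized at $V\neq0$.
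Then $w''=-Bw$, where $B(s)$ is a symmetric matrix with $b(s)\leq B(s)\leq pb(s)$, $0\leq b\leq\beta_0^{p-1}$ and $\int kb>0$.
If $\xi(w)=0$, then $\int kw'=0$ and $\int kBw=0$. The first relation gives $|w-w(0)|\ls\beta_0^{p-1}|w(0)|$.
The second, multiplied by $w(0)$, then gives $w=0$. So the $C^1$ map $Z\mapsto\xi$ is injective, with invertible differential
for $Z\neq0$. Invariance of domain and the inverse function theorem prove the first claims.

Finally, $V$ differs from an affine function by $O(\beta_0^{p-1}\sup|V|)$. The inequalities \eqref{affine} hold for affine
functions by homogeneity and compactness, and they persist under such perturbations.
\end{proof}

\subsection{Levels and test functions}
We may assume that $E$ is large in terms of $\nu$. A \emph{level} is a number $a=2^ja_1$ with $j\geq0$ an integer, where
$a_1=(\nu E)^{1/(p+1)}$. We set
$$\lambda=a^{\frac{p-1}2},\qquad w(s)=a^{-1}u(t+s/\lambda,x),\qquad Q_a=\{t\in I:\dist(t,\partial I)>3/\lambda\}\times\Omega,$$
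so that $a^{p+1}=a^2\lambda^2$. Thus $w,q,X,m,M,\xi$ are functions of $(t,x)\in Q_a$. Sets defined through them are subsets of $Q_a$,
and $|\cdot|$ also denotes Lebesgue measure.

If $a'=La$, the norm at level $a'$ of a function on a given time interval is $L^{(p-5)/4}$ times its norm at level $a$.
We shall use repeatedly that this factor is small for large $L$.

Define $d=d(t,x)\geq0$ by
$$d^2=\int_{-3}^3\big(|\nabla(u-y)|^2+|\sigma-\nabla y|^2+|G|^2+\lambda^{-2}|f_1(u)|^2\big)(t+s/\lambda,x)\d s.$$
Since $\|f_1(u)\|^2\ls E$, we have
\begin{equation}
\label{dd}
\iint_{Q_a}d^2\ls D_*:=D+Ea_1^{1-p},\qquad a|\nabla X|_J+|a\nabla q-\nabla y|\ls d.
\end{equation}

Let $\Psi:L^2(J)\to L^2(J)$ be a $C^1$ map with bounded derivative and $\Psi(0)=0$. Suppose that, for $w\in H^1(J)$,
we have $\Psi(w)\in H_0^1(J)$, $|\Psi(w)'|_J\ls1+|w'|_J$ and
\begin{equation}
\label{adm}
|\Psi(w)'|_J^2\ls\RR:=\int\big(-w'\cdot\Psi(w)'+f_0(w)\cdot\Psi(w)\big).
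\end{equation}
Put $\bar\Psi=\int\Psi$ and $\Gamma=\|\partial_q\Psi\|+\|D\bar\Psi\|$, with operator norms. We claim that
\begin{equation}
\label{test}
\iint_{Q_a}\Big(\frac12a^{p+1}\RR+\sum_i\partial_q\bar\Psi\,\partial_iy\cdot\partial_iy\Big)
\leq CD_*+C\iint_{Q_a}\Gamma|\nabla y|d.
\end{equation}
Indeed, for fixed $t$, test \eqref{weak} with the function equal to $a\Psi(w(t,x))(s)$ at the point $(t+s/\lambda,x)$, and
to zero outside the window. This gives
$$\int_\Omega\big(a^{p+1}\RR+a\nabla y\cdot\nabla\bar\Psi\big)\d x\ls\int_\Omega d\,\big(a|\nabla\Psi|_J+a\lambda|\Psi'|_J\big)\d x.$$
The last term is absorbed by means of \eqref{adm}. By the chain rule and \eqref{dd},
$$a|\nabla\Psi|_J\ls\Gamma|\nabla y|+d,\qquad a\partial_i\bar\Psi=\partial_q\bar\Psi\,\partial_iy+O(\Gamma d).$$
Integration in $t$ proves \eqref{test}.

\subsection{Windows with small oscillation}

\begin{lemma}
\label{Static}
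Let $\beta\in(0,\frac12]$, and let $\gamma>0$ be small in terms of $\beta$. At every level, the set $S=\{m\leq\gamma,\ |q|\geq\beta\}$ satisfies
$$a^{p+1}|S|+\iint_{S\cap\{|q|\leq1\}}|\nabla y|^2\ls D_*.$$
\end{lemma}

\begin{proof}
For a constant $K_1\geq3$, let
$$O_a=\{m\leq\gamma,\ \beta\leq|q|\leq K_1\},\qquad Y_a=\iint_{O_a}|\nabla y|^2.$$
Suppose that $m\leq2\gamma$ and $2^j\leq|q|<2^{j+1}$ at level $a$. At level $2^ja$, the window is the constant $2^{-j}q$ plus a
function of norm at most $2^{j(p-5)/4}\cdot2\gamma$. So, for $j$ larger than a constant depending only on $p$, the point belongs to $O_{2^ja}$.
We can thus fix $K_1$, depending only on $p$, such that
\begin{equation}
\label{cover}
\{m\leq2\gamma,\ |q|\geq K_1\}\subset\bigcup_{j\geq1}\big(O_{2^ja}\cap\{|q|\geq2^j\}\big).
\end{equation}

Choose a smooth, compactly supported $\zeta\geq0$ which vanishes on $[0,\beta/2]$, is nondecreasing on $[0,K_1]$, equals $1$ on $[\beta,K_1]$, and
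satisfies $(r\zeta(r)^2)'\geq-1/(8r)$. This is possible because $1/r$ is not integrable at infinity.
Let $\varphi$ be the product of $\zeta(|q|)$ and a smooth cutoff in $m$, equal to $1$ for $m\leq\gamma$ and to $0$ for $m\geq2\gamma$. We take
$$\Psi=\varphi^2k\,(q-X),\qquad\bar\Psi=\varphi^2q.$$
We have
$$f_0(q+X)\cdot(q-X)=|q+X|^{p-1}\big(|q|^2-|X|^2\big)\geq c|q|^{p+1}-C|X|^{p+1}.$$
Integrating by parts and using \eqref{GN2}, we find for $\gamma\ll\beta^p$
\begin{align*}
\RR&\geq\varphi^2\Big(\int k|X'|^2+c|q|^{p+1}-C\int k|X|^{p+1}-Cm^2-Cm|q|\Big)\\
&\geq c\varphi^2\Big(\int k|X'|^2+|q|^{p+1}\Big).
\end{align*}
In particular, \eqref{adm} holds.

Where $|q|\leq K_1$, we have $\partial_q\bar\Psi\geq\varphi^2$ and $\Gamma\ls\varphi$, so that
$C\Gamma|\nabla y|d\leq\frac12\varphi^2|\nabla y|^2+Cd^2$. Where $|q|>K_1$, we have $\partial_q\bar\Psi\geq-1/(8|q|)$. Since $\zeta$ has
compact support, there we also have $C\Gamma|\nabla y|d\leq|\nabla y|^2/(8|q|)+Cd^2$. Hence \eqref{test} and \eqref{cover} give
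$$ca^{p+1}|O_a|+\frac12Y_a\leq CD_*+\frac14\sum_{j\geq1}2^{-j}Y_{2^ja}.$$
The supremum of $Y_a$ over all levels is finite, and is therefore at most $CD_*$. It follows that $|O_a|\ls a^{-p-1}D_*$ at every level.
By \eqref{cover}, the same bound holds for $|S|$.
\end{proof}

\subsection{Oscillating windows}
We fix a small $\beta_0\leq\frac12$, as required by Lemma \ref{chart} and by the next proof. Then we fix $\gamma_0\leq\beta_0$ such that
$V[\xi]$ is defined whenever $m\leq3\gamma_0$, and Lemma \ref{Static} holds with $\beta=\beta_0$ and $\gamma=2\gamma_0$.
For $m\leq\gamma_0$, the \emph{defect} of a window is
$$e=\min\big\{1,|w-V[\xi]|_J\big\}.$$

\begin{lemma}
\label{Close}
For every $\gamma_1>0$ and every level,
$$a^{p+1}\iint_{\{m\leq\gamma_0,\,M\geq\gamma_1\}}e^2\ls D_*.$$
\end{lemma}

\begin{proof}
Lemma \ref{Static} takes care of the points where $|q|\geq\beta_0$. Applied with $\beta=\min\{\frac12,\gamma_1/4\}$, it also takes care of those where
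$m\leq\gamma'$, for some small $\gamma'>0$. We are left with $\gamma'\leq m\leq\gamma_0$ and $|q|\leq\beta_0$, and we distinguish two cases
according to a small number $\xi_0\ll\gamma'$.

In each case $\varphi$ is a product of smooth cutoffs in $m$, $|\xi|$ and $|q|$. It equals $1$ on the set under consideration, and vanishes if one
of the inequalities defining that set is violated by a factor $2$. Thus $\partial_q\varphi$ is supported in
$$S'=\{m\leq2\gamma_0,\ \beta_0\leq|q|\leq1\}.$$
By Lemma \ref{Static}, the terms containing $\nabla y$ in \eqref{test} contribute $O(D_*)$ on $S'$.

\smallskip
\noindent\emph{Case $|\xi|\geq\xi_0$.} Let $V=V[\xi]$, $z=q-\int kV$ and $W=w-V-z$. Then $W$ depends only on $X$, and $q(W)=0$, $\xi(W)=0$.
Also $|W|_J+|z|\ls\beta_0$. We take
$$\Psi=\varphi^2(\G W+kz),\qquad\bar\Psi=\varphi^2z.$$
Since $V$ solves \eqref{ODE}, inequality \eqref{coer} gives
$$\RR\geq\varphi^2\Big(\frac18|W|_*^2+\int\big(f_0(V+z+W)-f_0(V)\big)\cdot(\G W+kz)\Big).$$
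Let $n=(\sup|V|+|z|)^{p-1}\ls\beta_0^{p-1}$. By \eqref{affine},
$$\int k\big(f_0(V+z)-f_0(V)\big)\cdot z\geq cn|z|^2.$$
Besides,
$$|f_0(V+z)-f_0(V)|\ls n|z|,\qquad|f_0(V+z+W)-f_0(V+z)|\ls n|W|+|W|^p.$$
The remaining terms are therefore bounded by a constant times
$$n|z||W|_J+n|W|_J^2+|z|\int k|W|^p+\int|W|^p|\G W|.$$
By Young's inequality, $|z|^{p+1}\leq n|z|^2$ and \eqref{GN1}, their total is at most $\frac c2n|z|^2+C\beta_0^{p-1}|W|_*^2$, where $C$ is independent of all
thresholds. We choose $\beta_0$ so that $C\beta_0^{p-1}\leq\frac1{16}$. On the support of $\varphi$, the number $n$ is bounded below, because $|\xi|\geq\xi_0/2$. Hence
$$\RR\geq c\varphi^2\big(|W|_*^2+|z|^2\big)\geq c\varphi^2e^2,$$
and \eqref{adm} holds. Outside $S'$ we have $\partial_q\bar\Psi=\varphi^2$ and $\Gamma\ls\varphi$, so the last term of \eqref{test} is absorbed.
This proves the claim in the first case.

\smallskip
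\noindent\emph{Case $|\xi|\leq\xi_0$.} Let $P_2$ be the polynomial of degree at most two with $q(P_2)=0$ and $\xi(P_2)=\xi$, and let $W=X-P_2$.
For $\xi_0$ small, on the support of $\varphi$ we have $\sup|P_2|\leq|W|_J$ and $\gamma'/4\leq|W|_J\ls\beta_0$. We take
$$\Psi=\varphi^2\G W,\qquad\bar\Psi=0.$$
The constants $P_2''$ and $f_0(q)$ are orthogonal to $\G W$, and
$$|f_0(w)-f_0(q)|\ls\beta_0^{p-1}\big(|W|+|W|_J\big)+|W|^p.$$
As before, $\RR\geq\frac1{16}\varphi^2|W|_*^2\geq c\varphi^2$. Here $\Gamma=0$ outside $S'$, and \eqref{test} concludes the proof.
\end{proof}

\subsection{Sudden growth}
The previous lemma says nothing about large windows, so it does not detect an abrupt passage from small to very large amplitude.
Such events are detected at higher levels. Define
$$\T_a=\big\{\dist(t,\partial I)>10/\lambda,\quad M\leq\gamma,\quad|w|_{(-5,5)}\geq K\gamma\big\}.$$

\begin{lemma}
\label{Jump}
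There is a constant $K$ such that, for every small $\gamma>0$, we have $a^{p+1}|\T_a|\ls D_*$ at all levels.
\end{lemma}

\begin{proof}
Fix $\bar\gamma$ such that $M\leq\bar\gamma$ implies $m\leq\gamma_0$. Let $a'=La$, where $L$ is a large power of $2$, and assume
$h=L^{-(p-1)/2}\leq\frac14$. Take $(t,x)\in\T_a$, and measure time by the variable $s$ of its window. By symmetry, we may suppose
$|w|_{(-1,5)}\geq K\gamma/2$. Let $s_*\in[1,6]$ be the largest number with $|w|_{(-1,s_*)}\leq\bar\gamma$.
Call $s\in[0,s_*-1]$ \emph{good} if the window centered at $s$ has $M\leq\gamma$ or $e\leq\gamma$. The other times belong to
$$\mathcal B=\{m\leq\gamma_0,\ M>\gamma,\ e>\gamma\},$$
and $a^{p+1}|\mathcal B|\ls D_*$ by Lemma \ref{Close}.

Suppose that every subinterval of $[0,s_*-1]$ of length $h$ contains a good time. Then there is a chain of at most twelve steps through good times,
each step of length at most one, which starts at $0$ and ends within $h$ of $s_*-1$. At a good time $s$, the first inequality in \eqref{affine} gives
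$$|w|_{(s-1,s+1)}\ls|w|_{(s-1,s)}+\gamma.$$
Therefore
$$|w|_{(-1,s_*-h)}\leq K_0\gamma,$$
with $K_0$ independent of $L$ and $\gamma$. Let $K=4K_0$. Then $s_*<6$, whence $|w|_{(-1,s_*)}=\bar\gamma$, and so
$|w|_{(s_*-h,s_*)}\geq\bar\gamma/2$ for small $\gamma$. Choose $L$, and then $\gamma$, such that
$$L^{\frac{p-5}4}K_0\leq1,\qquad12L^{-\frac{p+3}2}\leq\frac12,\qquad L^{\frac{p-5}4}\bar\gamma\geq2K\gamma.$$
With these choices, all the times $s\in[s_*-3h,s_*-2h]$ belong to $\T_{a'}$.

In either case, $[-6,6]$ contains an interval of length $h$ lying in $\mathcal B\cup\T_{a'}$. By Fubini's theorem,
$|\T_a|\leq12h^{-1}(|\mathcal B|+|\T_{a'}|)$, and consequently
$$a^{p+1}|\T_a|\leq CD_*+\tfrac12(a')^{p+1}|\T_{a'}|.$$
By Chebyshev's inequality, $a^{p+1}|\T_a|\ls E$ at all levels. Taking the supremum over $a$ finishes the proof.
\end{proof}

\subsection{Large windows}
This is the step where the boundary condition and the inequality $\theta<1$ are decisive.

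\begin{lemma}
\label{Large}
Let $\V=Ea^{-p-1}$. For every small $\gamma>0$ and every level,
$$a^{p+1}\big|\{t\in\supp\chi,\ M\geq\gamma\}\big|\ls D_*+\V^{1/3}\big(\lambda D_*+\sqrt{ED_*}\big).$$
\end{lemma}

\begin{proof}
We extend $u$ by zero to $x\in\R^3$, and write a dot for $\lambda^{-1}\pt$. Only times in the support of a fixed cutoff
$0\leq\chi_1\in C_c^\infty(I)$, equal to $1$ on $\supp\chi$, are considered. Since $E$ is large, their distance from $\partial I$ exceeds $10/\lambda$.

\subsection*{Step I}
On the phase space of \eqref{ODE}, with points $Z=(Z_1,Z_2)$, consider the energy, the vector field and the one-form
$$\EE=\frac{|Z_2|^2}2+\frac{|Z_1|^{p+1}}{p+1},\quad\mathsf F=\big(Z_2,-f_0(Z_1)\big),\quad
\alpha=\frac{Z_2\cdot\d Z_1}2-\frac{Z_1\cdot\d Z_2}{p+1}.$$
Since $\frac12+\frac1{p+1}=\theta$, we have $\alpha[\mathsf F]=\EE$ and $\d\alpha[\mathsf F,\cdot]=-\theta\,\d\EE$.

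Choose $\EE_0>0$ such that every solution with $\EE\leq2\EE_0$ has $|V|_J\leq\gamma/2$. Let $B=B(\EE)\in[0,1]$ be smooth, with $B=1$ for
$\EE\leq\EE_0$ and $B=0$ for $\EE\geq2\EE_0$. The form $\omega=B'(\EE)\alpha$ is of class $C^1$, is supported in the shell
$\Sigma=\{\EE_0\leq\EE\leq2\EE_0\}$, and satisfies
\begin{align*}
\d(\omega[\mathsf F])+\d\omega[\mathsf F,\cdot]&=(B'+\EE B'')\d\EE-(\theta B'+\EE B'')\d\EE\\
&=(1-\theta)\d B.
\end{align*}

Now let $Z=Z(t,x)$ be the Cauchy data of $V[\xi(t,x)]$. For small $\gamma$, the set $\{\EE\leq2\EE_0\}$ is a compact part of the chart of
Lemma \ref{chart}. So all expressions containing $B$ or $\omega$ can be extended by zero to every value of $\xi$.
On $\Sigma$ we write $\dot Z=\mathsf F(Z)+\mathsf r$. The identity
$$\big(\omega[\partial_iZ]\big)^{\textstyle\cdot}=\partial_i\big(\omega[\dot Z]\big)+\d\omega[\dot Z,\partial_iZ]$$
holds in distributions when $\xi(t,x)$ is smooth, and by density when $\xi\in H^1_{\rm loc}$, as is the case here. Hence
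\begin{equation}
\label{jac}
\big(\omega[\partial_iZ]\big)^{\textstyle\cdot}=(1-\theta)\partial_iB+\partial_i\big(\omega[\mathsf r]\big)+\d\omega[\mathsf r,\partial_iZ].
\end{equation}

Let $V=V[\xi]$. Then $\dot\xi=\xi(w')=\xi(V')+O(|w-V|_J)$, by integration by parts. The differential of the chart maps $\xi(V')$ to $\mathsf F(Z)$,
because time translates of $V$ solve \eqref{ODE}. Recalling that $\xi$ and $\dot\xi$ depend only on $X$, we conclude that
\begin{equation}
\label{res}
|\mathsf r|\ls e,\qquad|\nabla Z|\ls d/a\qquad\text{if }Z\in\Sigma\text{ and }m\leq\gamma_0.
\end{equation}

\subsection*{Step II}
We localize \eqref{jac} to the set $\{m\leq\gamma_0\}$. Let $\hat m=\min_{z\in\R^N}|w-z|_{(-2,2)}$. There is a constant $\gamma_2>0$ such that
$m(t,x)\leq\gamma_0$ whenever $\hat m(t+s/\lambda,x)\leq2\gamma_2$ for some $s\in J$. We assume $K\gamma\leq\gamma_2$.
With a smooth cutoff $\vartheta$, equal to $1$ on $[0,\gamma_2]$ and to $0$ on $[2\gamma_2,\infty)$, put
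$$\Theta(t,x)=\int k(s)\,\vartheta\big(\hat m(t+s/\lambda,x)\big)\d s,\qquad P=1-\Theta B.$$
Then $0\leq P\leq1$, $|\dot\Theta|\ls1$ and $|\nabla\Theta|\ls d/a$. The derivatives of $\Theta$ vanish almost everywhere outside $\{0<\Theta<1\}$.
Moreover, $\Theta>0$ implies $m\leq\gamma_0$, and $\Theta<1$ implies $|w|_{(-3,3)}\geq K\gamma$.

Choose $\gamma_1\leq\gamma$ such that $M\leq\gamma_1$ implies $\EE<\EE_0$, and set
$$\bar e=e\,\mathbf 1_{\{m\leq\gamma_0,\,M\geq\gamma_1\}}+\mathbf 1_{\T_a}.$$
Lemmas \ref{Close} and \ref{Jump} give
\begin{equation}
\label{ebar}
\iint\bar e^{\,2}\ls\frac{D_*}{a^2\lambda^2}.
\end{equation}
Consider a point with $\Theta>0$ and $\EE\leq2\EE_0$. If $M\geq\gamma$, then $e\geq\gamma/2$. If $M<\gamma$ and $\Theta<1$, then the point lies in $\T_a$.
In both cases $\bar e\geq\gamma/2$. In particular,
\begin{equation}
\label{incl}
\{M\geq\gamma\}\subset\{P=1\}\cup\{\bar e\geq\gamma/2\},
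\end{equation}
and $\bar e\geq\gamma/2$ wherever a derivative of $\Theta$ multiplies a nonzero value of $B$ or $\omega$.
Multiplying \eqref{jac} by $\Theta$ and using \eqref{res}, we arrive at
\begin{equation}
\label{mom}
\nabla\big((1-\theta)P+\pi\big)=\pt\mathbf m+\mathbf R\qquad\text{for }x\in\R^3,
\end{equation}
where $\pi=-\Theta\omega[\mathsf r]$, $\mathbf m_i=-\lambda^{-1}\Theta\omega[\partial_iZ]$, and
\begin{equation}
\label{sizes}
|\pi|\ls\bar e,\qquad|\mathbf m|\ls\frac d{a\lambda},\qquad|\mathbf R|\ls\frac{\bar e\,d}a,\qquad|\pt P|\ls\lambda\bar e.
\end{equation}
All these functions vanish outside $\Omega$. The functions $P$ and $\mathbf m$ vanish unless $|w|_{(-3,3)}\geq\gamma_1$. By Chebyshev's inequality,
at each time they vanish outside a set of measure at most $C\V$.

\subsection*{Step III}
Let $\mathbf b=\nabla\Delta^{-1}P$, the inverse being taken on $\R^3$. Then
$$\dive\mathbf b=P,\qquad\|\mathbf b\|_{L^\infty}\ls\V^{1/3},\qquad\|\pt\mathbf b\|_{L^6}\ls\|\pt P\|_{L^2}.$$
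We test \eqref{mom} with $\chi_1\mathbf b$. At each time, $\|\mathbf m\|_{L^{6/5}}\ls\V^{1/3}\|\mathbf m\|_{L^2}$ and
$\|\mathbf m\|_{L^1}\ls\V^{1/2}\|\mathbf m\|_{L^2}$. Hence, with space-time norms,
$$\iint\chi_1P^2\ls\|\pi\|_{L^2}^2+\V^{1/3}\Big(\|\mathbf m\|_{L^2}\|\pt P\|_{L^2}+\|\mathbf R\|_{L^1}+\V^{1/2}\|\mathbf m\|_{L^2}\Big).$$
By \eqref{dd}, \eqref{ebar} and \eqref{sizes}, the right-hand side is at most a constant times
$$\frac{D_*}{a^2\lambda^2}+\V^{1/3}\Big(\frac{D_*}{a^2\lambda}+\frac{\sqrt{\V D_*}}{a\lambda}\Big).$$
We multiply by $a^{p+1}=a^2\lambda^2$ and use \eqref{incl} and \eqref{ebar}.
\end{proof}

\subsection{Conclusion of the proof of Proposition \ref{KEY}}
Let $v^*(\cdot,x)$ be the Hardy--Littlewood maximal function in time of $\mathbf 1_I|\pt u(\cdot,x)|$, so that $\iint(v^*)^2\ls E$.
At every level, for $t\in\supp\chi$,
$$|u(t,x)|\leq aM+2v^*(t,x)/\lambda.$$
If $|u|\geq2\gamma a_1$, choose the level with $2\gamma a\leq|u|<4\gamma a$. Then either $M\geq\gamma$, or $\gamma a\lambda\leq2v^*$.
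In the latter case $|u|^{p+1}\leq C\gamma^{p-1}(v^*)^2$, with $C$ independent of $\gamma$. Taking $\gamma$ small, with $\gamma^{p-1}\leq\nu$, we obtain
$$\mathcal P:=\int_{\supp\chi}\|u\|_{L^{p+1}}^{p+1}\d t\leq C\nu E+C\sum_aa^{p+1}\big|\{t\in\supp\chi,\ M\geq\gamma\}\big|,$$
where $C$ is independent of $\nu$.

By the Sobolev inequality, each term of the sum is at most $C_\nu a^{p-5}E^3$. So the levels $a>E^{3/(5-p)}$ contribute at most $C_\nu$.
To the other $O(\log E)$ levels we apply Lemma \ref{Large}. Since $p<5$,
$$\sum_a\V^{1/3}\leq C_\nu,\qquad\sum_a\V^{1/3}\lambda=E^{1/3}\sum_aa^{\frac{p-5}6}\leq C_\nu E^{1-\theta}.$$
Also $E^{1-\theta}D_*\leq E^{1-\theta}D+C_\nu E^\theta$. By Young's inequality,
\begin{equation}
\label{pot}
\mathcal P\leq C\nu E+C_\nu\big(1+E^{1-\theta}D\big).
\end{equation}

Finally, we test \eqref{weak} with $\chi y$ and with $\chi u$. Since $\|y\|_{L^{p+1}}\ls E^{1/(p+1)}$ and $\|f_1(u)\|\ls\sqrt E$, we get
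\begin{align*}
\|y\|_1^2&\ls\mathcal P^{\frac p{p+1}}E^{\frac1{p+1}}+E^\theta+D+\sqrt{ED},\\
\int_I\chi\|\pt u\|^2&\ls\mathcal P+\|y\|_1^2+E^\theta+D+\sqrt{ED}.
\end{align*}
Together with \eqref{pot} and Young's inequality, this proves the proposition, up to renaming $\nu$. \qed

\section{Uniform Global Attractors}
\label{SUni}

\begin{definition}
A set in $\H$ is \emph{uniformly attracting} if, as $t-\tau\to\infty$, it attracts $S_\eps(t,\tau)\mathcal B$ with respect to $\dist_\H$, for every
bounded $\mathcal B\subset\X$. The \emph{uniform global attractor} $\A^\eps$ is a compact uniformly attracting set contained in every closed one.
\end{definition}

\begin{theorem}
\label{ThAtt}
For every $\eps\in[0,1]$ the attractor $\A^\eps$ exists. It consists of the limits in $\H$ of the sequences $S_\eps(t_n,\tau_n)U_n$, with $U_n$ bounded in $\X$
and $t_n-\tau_n\to\infty$.
\end{theorem}

\begin{proof}
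Since there is a bounded absorbing set, it suffices to show that every such sequence is precompact in $\H$ (see \cite{CV}).
Fix $t_*>0$, and apply the Duhamel formula on $[t_n-t_*,t_n]$. For large $n$, the homogeneous part has norm at most $C_\eps\e^{-ct_*}$.

After a shift of time, the displacements $u_n$ are bounded in $L^4(0,t_*;L^{p_*})$ by \eqref{str}. They are precompact in $C([0,t_*];L^{p_0})$ by the
Arzel\`a--Ascoli theorem. By \eqref{lip}, the functions $f(u_n)$ are precompact in $L^1(0,t_*;\HH)$, and so are the translates of $g^\eps$.
Hence the integral term is precompact in $\H$. Since $t_*$ is arbitrary, the claim follows.
\end{proof}

In particular, $\A^\eps$ contains every periodic trajectory which is bounded in $\X$.

\section{Uniform Boundedness of the Global Attractors}
\label{SBdd}

\subsection{Statement of the result}

\begin{theorem}
\label{ThBdd}
There is $c_0>0$ with the following property. Assume \eqref{prim} and either
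\begin{equation}
\label{thr}
\rho(p-1)<2,\qquad\text{or}\qquad\rho(p-1)=2\ \text{ and }\ \ell M_1^{\frac{p-3}2}\leq c_0.
\end{equation}
Then there is $R$, independent of $\eps\in[0,1]$, such that every solution satisfies $E(t)\leq R$ once $t-\tau$ is large in terms of $\eps$ and $E(\tau)$.
Consequently,
$$\sup_{\eps\in[0,1]}\|\A^\eps\|_\H<\infty.$$
\end{theorem}

\subsection{Proof of Theorem \ref{ThBdd}}
By Theorem \ref{ThDis}, we only need to consider small $\eps>0$. We denote by $C_g$ constants that may depend on $M_0$ and $\ell$.
On $I=[t_0,t_0+T]$, take $G$ as in \eqref{Gsmall} with $\tau=t_0$, and $\sigma$ as in the proof of Lemma \ref{drop}. Integrating by parts and using the equation,
$$\int_{t_0}^t\l\pt G,\pt u\r=\l G(t),\pt u(t)\r-\frac12\|G(t)\|^2+\int_{t_0}^t\big(\l\nabla G,\sigma\r+\l f(u)-g_0,G\r\big).$$
With $E_I=\sup_IE$, it follows that
$$\Big|\int_{t_0}^t\l g^\eps,\pt u\r\Big|\leq C_g\sqrt{E_I}+C\ell\eps^{1-\rho}E_I^{\frac p{p+1}}.$$
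Then \eqref{energy} gives
\begin{equation}
\label{step}
E_I\leq2E_0+C_g.
\end{equation}
Also $\|\int_{t_0}^tg^\eps\|\leq C_g$. Since $\theta>\frac12$ and $\frac p{p+1}-\theta=\frac{p-3}{2(p+1)}$, condition \eqref{work} holds as soon as
$E_0\geq C_g$ and
\begin{equation}
\label{nonres}
\ell\eps^{1-\rho}E_0^{\frac{p-3}{2(p+1)}}\leq c,
\end{equation}
for a suitable small $c$.

If $p<3$, then \eqref{nonres} holds for all $E_0\geq C_g$. If $p\geq3$, Theorem \ref{ThDis} and \eqref{gsize} show that eventually
$E^{1/(p+1)}\ls1+M_0+M_1\eps^{-\rho}$. From then on, the left-hand side of \eqref{nonres} is at most
$$C\ell\eps^{1-\rho}(1+M_0)^{\frac{p-3}2}+C\ell M_1^{\frac{p-3}2}\eps^{1-\frac{\rho(p-1)}2}.$$
Under \eqref{thr}, this is less than $c$ for small $\eps$. Indeed, $\rho=1$ can occur here only for $p=3$, and then $\ell\leq c_0$.

By Lemma \ref{drop}, the energy therefore decreases by at least $c_*$ over each interval of length $T$, as long as it exceeds a constant $C_g$.
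Below that constant it is controlled by \eqref{step}. \qed

\section{Convergence of the Global Attractors}
\label{SCon}

\begin{theorem}
\label{ThCon}
Assume \eqref{prim}, \eqref{thr} and $\rho<1$. Then
$$\lim_{\eps\to0}\dist_\H\big(\A^\eps,\A^0\big)=0.$$
\end{theorem}

We first compare trajectories on bounded time intervals. This does not require \eqref{thr}.

\begin{lemma}
\label{dev}
Assume \eqref{prim}. If $\|U_\tau\|_\X\leq R$ and $0\leq t-\tau\leq t_*$, then
$$\|S_\eps(t,\tau)U_\tau-S_0(t,\tau)U_\tau\|_\H\leq C(R,t_*,M_0,\ell)\,\eps^{1-\rho}.$$
\end{lemma}

\begin{proof}
Call the two solutions $U_\eps$ and $U_0$. By \eqref{step}, \eqref{Gsmall} and \eqref{str}, their displacements are bounded in
$L^4(\tau,\tau+t_*;L^{p_*})$, uniformly in $\eps$. With $G$ as in \eqref{Gsmall}, the vector $W=U_\eps-U_0-(0,G,0)$ is the mild solution of
$$\pt W=\mathbb AW+\big(G,f(u_0)-f(u_\eps),G\big),\qquad W(\tau)=0.$$
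Its first component is $u_\eps-u_0$. By \eqref{lip},
$$\|W(t)\|_\H\ls\int_\tau^t\|G\|_1+\int_\tau^t\big(1+\|u_\eps\|_{L^{p_*}}^4+\|u_0\|_{L^{p_*}}^4\big)\|W\|_\H.$$
The Gronwall lemma and \eqref{Gsmall} give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThCon}]
By \eqref{Gsmall}, $[g^\eps]_I\ls M_0+\ell$. Theorem \ref{ThBdd} and \eqref{str} then provide a ball $\mathcal B\subset\X$ which is absorbing for every $\eps$.
Given $\nu>0$, choose $t_*$ such that $S_0(t,t-t_*)\mathcal B$ lies within $\nu$ of $\A^0$ for all $t$.
By Theorem \ref{ThAtt}, each point of $\A^\eps$ is a limit of points $S_\eps(t_n,t_n-t_*)U_n$ with $U_n\in\mathcal B$. Lemma \ref{dev} yields
$$\dist_\H(\A^\eps,\A^0)\leq\nu+C_\nu\eps^{1-\rho}.$$
We let first $\eps\to0$ and then $\nu\to0$.
\end{proof}

\section{Failure of Averaging}
\label{SFail}

\subsection{Statement of the result}
In this section $\Omega$ is the unit ball, $N=2$, and $f(u)=|u|^{p-1}u$ on $\R^2=\mathbb C$. The kernel is any $\mu$ as in \S\ref{SGen}.
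We fix a nonzero radial function $0\leq\phi\in C_c^\infty(\Omega\setminus\{0\})$, on which the constants may depend.
For $A>0$, the forces
$$g_0=0,\qquad g_1(x,t)=A\phi(x)\e^{it}$$
satisfy all our assumptions, including \eqref{prim}.

\begin{theorem}
\label{ThFail}
Let $\rho(p-1)>2$ and $A>0$, or let $\rho(p-1)=2$ and $A$ be large. Then, for all small $\eps>0$,
$$\|\A^\eps\|_\H\geq c\,\eps^{-\frac{p+1}{p-1}}.$$
In particular, $\dist_\H(\A^\eps,\A^0)\to\infty$ as $\eps\to0$.
\end{theorem}

The theorem follows from the next proposition, with $\lambda=1/\eps$ and $B=A\lambda^{\rho-2/(p-1)}\leq A\lambda^{1/2}$, since the periodic solution lies in $\A^\eps$.

\begin{proposition}
\label{Per}
There is $B_0>0$ such that, for large $\lambda$ and $B_0\leq B\leq\lambda^{2/3}$, system \eqref{SYS} with the force
$B\lambda^{2/(p-1)}\phi(x)\e^{i\lambda t}$ has a solution
$$u(x,t)=\lambda^{\frac2{p-1}}\e^{i\lambda t}\psi(x),\qquad\psi\in C^1(\overline\Omega),\qquad|\psi(x)|\geq\tfrac12\ \text{ for }|x|\leq\tfrac12.$$
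\end{proposition}

\begin{remark}
For $B=B_0$ and any $p\in(1,5)$, the force has size $M\sim\lambda^{2/(p-1)}$, and the solution has energy at least $cM^{p+1}$.
Thus the exponent in Theorem \ref{ThDis} cannot be lowered. Note also that, for $\rho<1$, Lemma \ref{dev} remains valid in the setting of Theorem \ref{ThFail}.
The failure of averaging cannot be seen from bounded data in bounded time.
\end{remark}

\subsection{Proof of Proposition \ref{Per}}
Let $h=1/\lambda$. Since $\eta^t(s)=(1-\e^{-i\lambda s})u(t)$, we have to solve
$$-c_\lambda h^2\Delta\psi+(|\psi|^{p-1}-1)\psi=h^2B\phi,\qquad\psi_{|\partial\Omega}=0,$$
where
$$c_\lambda=1+\int_0^\infty\mu(s)(1-\e^{-i\lambda s})\d s=1+\kappa_0+O(h).$$
Write $1/c_\lambda=a+ib$, so that $a\to1/(1+\kappa_0)$ and $|b|\ls h$. We divide by $c_\lambda$, absorb $|c_\lambda|$ into $B$, and look for
$\psi=\e^{-i\arg c_\lambda}R\e^{i\alpha}$, with $R$ and $\alpha$ functions of $r=|x|$. The equation becomes
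\begin{align}
\label{amp}
-h^2\Delta R+h^2(\alpha')^2R+a(R^{p-1}-1)R&=h^2B\phi\cos\alpha,\qquad R(1)=0,\\
\label{pha}
-\dive(R^2\nabla\alpha)+B\phi R\sin\alpha&=j:=h^{-2}b(1-R^{p-1})R^2.
\end{align}
We replace $\cos$ by its positive part, and $\sin$ by a strictly increasing Lipschitz bijection $S$ of $\R$ that agrees with it on $[-1,1]$.
This is harmless if $|\alpha|\leq1$ on $\supp\phi$. We shall apply Schauder's theorem in
$$\mathcal K=\big\{\alpha\in C^1([0,1]):\ |\alpha'|\leq\Lambda,\ |\alpha|\leq1+\Lambda\big\}.$$
The constants below are independent of $\Lambda$, $B$ and $h$, provided that $h$ is small in terms of $\Lambda$.

\subsection*{Step I}
Given $\alpha\in\mathcal K$, we solve \eqref{amp}. The constant $1+h$ is a supersolution, because $h^2B\ls h^{4/3}$. For $\varkappa>0$, the function
$$Y=\tanh\big(\varkappa(r^{-1}-1)/h\big)$$
is smooth on $\overline\Omega$ and satisfies $-h^2\Delta Y=2\varkappa^2r^{-4}(1-Y^2)Y$. Hence $(1-h)Y$ is a subsolution if
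$$2\varkappa^2r^{-4}(1-Y^2)+h^2\Lambda^2\leq a\big(1-(1-h)^{p-1}Y^{p-1}\big).$$
The right-hand side is at least $c(h+1-Y)$. So the inequality holds for $r\geq\frac12$ if $\varkappa$ is a small constant. It holds for $r\leq\frac12$ as well, since there
the first term is exponentially small in $1/h$.

We obtain a solution with $(1-h)Y\leq R\leq1+h$. Positive solutions are unique, because the source of $-h^2\Delta R$, divided by $R$, is strictly
decreasing in $R$ (see \cite{BO}). In particular, $R$ is radial. From $|\Delta R|\ls h^{-2}$ we get $|R'|\ls1/h$. Therefore, with $d=1-r$,
\begin{equation}
\label{Rb}
c\min\{1,d/h\}\leq R\leq C\min\{1,d/h\},\qquad|j|\ls\big(1+h^{-1}\e^{-2\varkappa d/h}\big)R^2.
\end{equation}
In particular, $\int_\Omega|j|\ls1$.

\subsection*{Step II}
Given this $R$, we solve \eqref{pha} for a new phase $\tilde\alpha$. In terms of the flux $\Phi=r^2R^2\tilde\alpha'$, the equation reads
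$$\Phi'=r^2\big(B\phi R\,S(\tilde\alpha)-j\big),\qquad\Phi(0)=0.$$
Since $\phi$ vanishes near $r=0$ and $r=1$, this is a regular initial value problem with parameter $\tilde\alpha(0)$. By comparison, $\Phi(1)$ is a continuous
increasing bijection of that parameter onto $\R$. We choose the value for which $\Phi(1)=0$. Multiplying the equation by smooth approximations of the sign of
$\tilde\alpha$, we find
\begin{equation}
\label{pin}
B\int_\Omega\phi R\,|S(\tilde\alpha)|\leq\int_\Omega|j|\ls1.
\end{equation}
Hence $|\Phi|\ls1$ on $[0,1]$. By \eqref{Rb}, we also have $|\Phi|\ls r^3$ in a fixed neighbourhood of $0$, and $|\Phi|\ls d^3/h^3$ for $d\leq h$. Consequently,
\begin{equation}
\label{slope}
|\tilde\alpha'|\leq\Lambda_0\min\{r,d/h\},
\end{equation}
with $\Lambda_0$ independent of $\Lambda$, $B$ and $h$. We take $\Lambda=\Lambda_0$.

If $|\tilde\alpha|>1$ at some point of $\supp\phi$, then $|\tilde\alpha|\geq\frac12$ within distance $1/(2\Lambda)$ of that point. By compactness, the integral of $\phi$ over
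such a neighbourhood has a positive lower bound. This contradicts \eqref{pin} for $B\geq B_0$, if $B_0$ is large. Thus $|\tilde\alpha|\leq1$ on $\supp\phi$,
and $\tilde\alpha\in\mathcal K$.

\subsection*{Step III}
For fixed $h$ and $B$, the functions $\tilde\alpha'$ are equicontinuous on $[0,1]$. This follows from \eqref{slope} at the endpoints, and from the equation elsewhere.
So the map $\alpha\mapsto\tilde\alpha$ has precompact range in $\mathcal K$. It is continuous, by compactness and the uniqueness in Steps I and II.
A fixed point solves \eqref{amp}--\eqref{pha}, and gives $\psi\in C^1(\overline\Omega)\cap H^2(\Omega)$. Finally, $|\psi|\geq(1-h)Y\geq\frac12$ for $r\leq\frac12$. \qed

\begin{thebibliography}{99}

\bibitem{BK} J. Bana\'skiewicz, P. Kalita,
{\it Convergence of non-autonomous attractors for subquintic weakly damped wave equation}, arXiv:2101.06523.

\bibitem{BSS} M.D. Blair, H.F. Smith, C.D. Sogge,
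{\it Strichartz estimates for the wave equation on manifolds with boundary},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 26} (2009), 1817--1829.

\bibitem{BO} H. Brezis, L. Oswald,
{\it Remarks on sublinear elliptic equations}, Nonlinear Anal. {\bf 10} (1986), 55--64.

\bibitem{CCP} V.V. Chepyzhov, M. Conti, V. Pata,
{\it Averaging of equations of viscoelasticity with singularly oscillating external forces},
J. Math. Pures Appl. {\bf 108} (2017), 841--868. Numbering as in arXiv:1607.02732.

\bibitem{CPV} V.V. Chepyzhov, V. Pata, M.I. Vishik,
{\it Averaging of nonautonomous damped wave equations with singularly oscillating external forces},
J. Math. Pures Appl. {\bf 90} (2008), 469--491.

\bibitem{CV} V.V. Chepyzhov, M.I. Vishik,
{\it Attractors for equations of mathematical physics}, Amer. Math. Soc., Providence, 2002.

\bibitem{CP} M. Conti, V. Pata,
{\it Weakly dissipative semilinear equations of viscoelasticity}, Commun. Pure Appl. Anal. {\bf 4} (2005), 705--720.

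\bibitem{DAF} C.M. Dafermos,
{\it Asymptotic stability in viscoelasticity}, Arch. Rational Mech. Anal. {\bf 37} (1970), 297--308.

\bibitem{GPZ} S. Gatti, V. Pata, S. Zelik,
{\it A Gronwall-type lemma with parameter and dissipative estimates for PDEs}, Nonlinear Anal. {\bf 70} (2009), 2337--2343.

\bibitem{GMP} C. Giorgi, J.E. Mu\~noz Rivera, V. Pata,
{\it Global attractors for a semilinear hyperbolic equation in viscoelasticity}, J. Math. Anal. Appl. {\bf 260} (2001), 83--99.

\bibitem{HM} M. Hairer, J.C. Mattingly,
{\it Slow energy dissipation in anharmonic oscillator chains}, Comm. Pure Appl. Math. {\bf 62} (2009), 999--1032.

\bibitem{JS} R.L. Jerrard, H.M. Soner,
{\it The Jacobian and the Ginzburg--Landau energy}, Calc. Var. Partial Differential Equations {\bf 14} (2002), 151--191.

\bibitem{KSZ} V. Kalantarov, A. Savostianov, S. Zelik,
{\it Attractors for damped quintic wave equations in bounded domains}, Ann. Henri Poincar\'e {\bf 17} (2016), 2555--2584.

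\bibitem{LIO} P.-L. Lions,
{\it Mathematical topics in fluid mechanics. Vol.\ 2: Compressible models}, Oxford University Press, New York, 1998.

\bibitem{LMZZ} C. Liu, F. Meng, C. Zhang, C. Zhao,
{\it Well-posedness and pullback attractors for weakly damped wave equations with time-dependent low-regularity forcing}, arXiv:2611.41243.

\bibitem{LZ} Z. Liu, S. Zheng,
{\it On the exponential stability of linear viscoelasticity and thermoviscoelasticity}, Quart. Appl. Math. {\bf 54} (1996), 21--31.

\bibitem{MOD} L. Modica,
{\it The gradient theory of phase transitions and the minimal interface criterion}, Arch. Rational Mech. Anal. {\bf 98} (1987), 123--142.

\bibitem{PAT} V. Pata,
{\it Stability and exponential stability in linear viscoelasticity}, Milan J. Math. {\bf 77} (2009), 333--360.

\bibitem{Pgr} V. Pata,
{\it Uniform estimates of Gronwall type}, J. Math. Anal. Appl. {\bf 373} (2011), 264--270.

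\bibitem{PBS} A. Prem, V.B. Bulchandani, S.L. Sondhi,
{\it Dynamics and transport in the boundary-driven dissipative Klein--Gordon chain}, arXiv:2209.03977.

\bibitem{SZ} A. Savostianov, S. Zelik,
{\it Uniform attractors for measure-driven quintic wave equations}, Russian Math. Surveys {\bf 75} (2020), 253--320.

\bibitem{WHI} G.B. Whitham,
{\it Linear and nonlinear waves}, Wiley, New York, 1974.

\end{thebibliography}

\end{document}
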